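\documentclass[leqno]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,microtype}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\newtheorem{lem}[subsection]{Lemma}
\newtheorem{propo}[subsection]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\begin{document}

\title{UNITALITY OF $2$-SEGAL SPACES BY CANCELLATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The $2$-Segal spaces of Dyckerhoff and Kapranov~\cite{DK} and the
decomposition spaces of G\'alvez-Carrillo, Kock and Tonks~\cite{GKT} are the
simplicial structures behind Hall algebras and incidence coalgebras. Both
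notions ask that certain simplicial identities be pullback squares. The
$2$-Segal condition concerns outer face maps against inner face maps, and
accounts for associativity. A decomposition space must also be
\emph{unital}, which is the corresponding condition for outer face maps
against degeneracy maps. Feller, Garner, Kock, Proulx and Weber~\cite{FGKPW}
discovered that this second requirement is redundant:

\begin{thm}
  Every $2$-Segal space is unital.
\end{thm}

Their proof has two stages. The unitality squares above the lowest degree are
obtained by pasting, as in \cite[Proposition~3.5]{GKT}. The lowest square is
then displayed, by means of two cubes, as a retract of a higher one, and a
separate lemma shows that retracts of (homotopy) pullbacks are again
pullbacks. Hackney's exposition~\cite{Hackney} takes the same route, and
Walde~\cite{Walde} adapts it to higher Segal spaces.

This note proves the theorem in the same generality with no case distinction,
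no cubes and no retract lemma. The idea is to pass to a fibre first. For each
unitality square there is a simplicial object $F$ such that the square is a
pullback exactly when $s_0\colon F_0\to F_1$ is invertible, while the
$2$-Segal condition makes $d_1\colon F_2\to F_1$ invertible. Cancelling $d_1$
from $d_1s_0=d_1s_1$ gives $s_0=s_1$ on $F_1$, and so
$s_0d_0=d_0s_1=d_0s_0=\id$. As only invertibility is at stake, this line can
be read in the homotopy category.

The argument has close antecedents. In the lowest degree it starts from the
same $2$-Segal square as \cite{FGKPW}, and the identity $s_0d_0=d_0s_1$ also
occurs in the retract diagram there. Taking the fibre over a vertex is the
familiar device by which slices of simplicial spaces are defined
(see~\cite{HK}). Finally, what the proof shows is that any simplicial map
which is cartesian on $d_1$ in degree $2$ is cartesian on $s_0$ in degree
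$0$. This is a one-square form of the known fact that maps with unique lifting
of factorisations are conservative, see \cite[Proposition~4.2]{GKT} and
\cite[Lemma~3.5]{HK}. None of these results is used below; the contribution
of the note is the proof.

\section{Definitions and theorem}

The setting is that of \cite{FGKPW}. Thus $\C$ is an $\infty$-category with
finite limits, or else a Quillen model category, not assumed proper. In a
model category, diagrams commute strictly and pullbacks are understood to be
homotopy pullbacks. Let $X\colon\Delta\op\to\C$ be a simplicial object.

\begin{defi}
  Consider the following squares, for $0<i<n$:
  \[
    \begin{tikzcd}
      X_{n+1} \ar[r,"d_{i+1}"] \ar[d,"d_0"'] & X_n \ar[d,"d_0"] \\
      X_n \ar[r,"d_i"'] & X_{n-1}
    \end{tikzcd}
    \qquad\qquad
    \begin{tikzcd}
      X_{n+1} \ar[r,"d_i"] \ar[d,"d_{n+1}"'] & X_n \ar[d,"d_n"] \\
      X_n \ar[r,"d_i"'] & X_{n-1}\rlap{ .}
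    \end{tikzcd}
  \]
  The object $X$ is \emph{upper $2$-Segal} if all the left-hand squares are
  pullbacks, \emph{lower $2$-Segal} if all the right-hand ones are, and
  \emph{$2$-Segal} if both conditions hold.
\end{defi}

\begin{defi}
  The terms \emph{upper unital}, \emph{lower unital} and \emph{unital} refer
  in the same way to the following squares, for $0\leqslant i\leqslant n$:
  \[
    \begin{tikzcd}
      X_{n+1} \ar[r,"s_{i+1}"] \ar[d,"d_0"'] & X_{n+2} \ar[d,"d_0"] \\
      X_n \ar[r,"s_i"'] & X_{n+1}
    \end{tikzcd}
    \qquad\qquad
    \begin{tikzcd}
      X_{n+1} \ar[r,"s_i"] \ar[d,"d_{n+1}"'] & X_{n+2} \ar[d,"d_{n+2}"] \\
      X_n \ar[r,"s_i"'] & X_{n+1}\rlap{ .}
    \end{tikzcd}
  \]
\end{defi}

\begin{thm}[\cite{FGKPW}]
  For simplicial objects in $\C$, upper $2$-Segal implies upper unital, and
  lower $2$-Segal implies lower unital. In particular, $2$-Segal implies
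  unital.
\end{thm}

\section{The proof}

Reversing the order of every ordinal exchanges upper and lower, so the theorem
reduces to its first assertion.

\begin{propo}\label{upper}
  An upper $2$-Segal object $X$ in $\C$ is upper unital.
\end{propo}

We regard the fibre product $A\times_B E$ as a functor from cospans
$A\to B\leftarrow E$ in $\C$ to the homotopy category $\Ho\C$. A commuting
square which completes this cospan with a corner $P$ has a \emph{comparison
map} $P\to A\times_B E$. This map is natural in the square, and is invertible
exactly when the square is a pullback. The one further fact needed is the
textbook formula $A\times_B(B\times_{B'}E')\simeq A\times_{B'}E'$, in the
following form.

\begin{lem}\label{basechange}
  If the square in the diagram
  \[
    \begin{tikzcd}
      & E \ar[r] \ar[d] & E' \ar[d] \\
      A \ar[r] & B \ar[r] & B'
    \end{tikzcd}
  \]
  is a pullback, then the induced map $A\times_B E\to A\times_{B'}E'$ is
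  invertible.
\end{lem}

\begin{proof}
  In an $\infty$-category, fill in the missing corner with $A\times_B E$ and
  use that a composite of two pullback squares is a pullback (the dual of
  \cite[Lemma~4.4.2.1]{HTT}). For model categories, see the appendix.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
  Fix $0\leqslant i\leqslant n$. Writing $\star$ for the join of ordinals,
  with $[-1]=\varnothing$, define simplicial objects $B$ and $E$ by
  \[
    B_k=X\bigl([i-1]\star[k]\star[n-i-1]\bigr)=X_{n+k},
    \qquad
    E_k=X\bigl([i]\star[k]\star[n-i-1]\bigr)=X_{n+k+1}.
  \]
  Their face and degeneracy maps are those of $X$, with indices raised by $i$
  and by $i+1$ respectively. The face maps $d_0$ of $X$ form a simplicial map
  $E\to B$, and two of its naturality squares are
  \[
    \begin{tikzcd}
      E_2 \ar[r,"d_1"] \ar[d] & E_1 \ar[d] \\
      B_2 \ar[r,"d_1"'] & B_1
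    \end{tikzcd}
    \qquad\qquad
    \begin{tikzcd}
      E_0 \ar[r,"s_0"] \ar[d] & E_1 \ar[d] \\
      B_0 \ar[r,"s_0"'] & B_1\rlap{ .}
    \end{tikzcd}
  \]
  The left one is the upper $2$-Segal square over the face map
  $d_{i+1}\colon X_{n+2}\to X_{n+1}$, which is inner since $0<i+1<n+2$. It is
  therefore a pullback. The right one is the upper unitality square over
  $s_i\colon X_n\to X_{n+1}$.

  As $[0]$ is terminal in $\Delta$, the degeneracies $B_0\to B_k$ are natural
  in $[k]$, so that
  \[
    F_k=B_0\times_{B_k}E_k
  \]
  defines a simplicial object in $\Ho\C$. By Lemma~\ref{basechange} applied
  to the left square, $d_1\colon F_2\to F_1$ is invertible. By naturality of
  comparison maps, the comparison map of the right square is
  \[
    E_0\xrightarrow{\ \simeq\ }B_0\times_{B_0}E_0=F_0
    \xrightarrow{\ s_0\ }F_1 .
  \]
  So it remains to invert $s_0\colon F_0\to F_1$.

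  The two maps $s_0,s_1\colon F_1\to F_2$ are sections of the invertible map
  $d_1$, hence are equal. Thus on $F_1$ we have
  \[
    s_0d_0=d_0s_1=d_0s_0=\id .
  \]
  Since also $d_0s_0=\id$ on $F_0$, the map $s_0\colon F_0\to F_1$ is
  invertible, with inverse $d_0$.
\end{proof}

\section*{Appendix}

Let $\C$ be a model category. Call a cospan \emph{fibrant} if it consists of
fibrations between fibrant objects. Every cospan has a levelwise weak
equivalence to a fibrant one. A square is a \emph{homotopy pullback} if, for
one and hence every such replacement of its cospan, the map from its initial
corner to the strict limit of the replacement is a weak equivalence. For
instance, a square whose horizontal maps are identities is a homotopy
pullback, as one sees by choosing a replacement with an identity leg.

The functor $A\times_B E$ of Section~2 is the right derived functor of the
strict limit \cite[\S10]{DS}. It inverts levelwise weak equivalences, and it
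receives a natural map from the strict limit, invertible on fibrant cospans.
This natural map provides the comparison maps. They detect homotopy pullbacks
because the maps of $\C$ inverted in $\Ho\C$ are exactly the weak
equivalences \cite[Proposition~5.8]{DS}. The lemma follows by the usual
fibrant replacement, which is also used for the pasting law in \cite{FGKPW}.

\begin{proof}[Proof of Lemma~\ref{basechange} for model categories]
  Factoring maps outwards from $B'$, choose a levelwise weak equivalence from
  $A\to B\to B'\leftarrow E'$ to a diagram
  $\bar A\to\bar B\to\bar B'\leftarrow\bar E'$ of fibrations between fibrant
  objects. Let $\bar E$ be the strict pullback of
  $\bar B\to\bar B'\leftarrow\bar E'$. Then $\bar E\to\bar B$ is a fibration,
  and $E\to\bar E$ is a weak equivalence by hypothesis. The map in question
  is therefore identified with the map
  $\bar A\times_{\bar B}\bar E\to\bar A\times_{\bar B'}\bar E'$ between strict
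  limits of fibrant cospans, which is an isomorphism.
\end{proof}

\end{document}
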